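\documentclass[preprint,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{\boldmath Rare $B$ Decays with a Spin-One Particle near the Dimuon Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short-lived spin-one particle $X$ just above the dimuon threshold, such as the one once suggested
by HyperCP, is too light for the LHCb resonance search in $B^+\to K^+\mu^+\mu^-$ and for the modern
binned dimuon spectra. We show that its flavor-changing vector couplings can nevertheless be
bounded by subtracting binned results from results that extend down to threshold. Published LHCb
yields give ${\cal B}(B^+\to\pi^+X)\,{\cal B}(X\to\mu^+\mu^-)<2.4\times10^{-9}/r$ at 90\% C.L.,
where $r$ is an efficiency ratio that we do not compute. For $r=1$, as earlier estimates implicitly
assume, this is 29 times below the limit used by Oh and Tandean and 13 times below the best other
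limit we know of. We obtain a smaller gain for $B^+\to K^+X$. We also drop the assumption that
dipole interactions are absent, and determine the exact extremes of all eight complex $bdX$ and
$bsX$ couplings allowed by the branching-ratio limits. Of the decays considered previously, the two
that could reach $10^{-7}$ now lie below $6\times10^{-9}$ under the same assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Flavor-changing decays are very sensitive to a light boson of spin one, because the emission of its
longitudinal mode is enhanced by the inverse of its mass. Interest in such a particle, $X$, with
mass just above $2m_\mu$ arose when HyperCP found three $\Sigma^+\to p\mu^+\mu^-$ events at a dimuon
mass of 214.3\,MeV~\cite{hypercp}. A spin-one interpretation was studied in Ref.~\cite{htv}, and the
effects of an axial-vector particle on $B$ decays in Ref.~\cite{cg}.

Oh and Tandean~\cite{ot} allowed both vector and axial-vector $bqX$ couplings, $q=d,s$. Neglecting
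dipole and four-quark contributions and taking ${\cal B}(X\to\mu^+\mu^-)=1$, they found
\begin{equation}\label{old}
|g_{Vd}|^2<6.5\times10^{-21},\qquad |g_{Vs}|^2<1.7\times10^{-21},\qquad
|g_{Ad}|^2,\ |g_{As}|^2<1.3\times10^{-21}.
\end{equation}
The first bound is the weakest. It came from Belle's limit
${\cal B}(B^+\to\pi^+\mu^+\mu^-)<6.9\times10^{-8}$~\cite{bellepi}, and it allowed $B_s\to K^0X$ and
$B^+\to b_1^+X$ to have branching ratios near $10^{-7}$.

LHCb has since observed $\Sigma^+\to p\mu^+\mu^-$ with no sign of a resonance~\cite{sigma}. This
removes the original evidence for $X$, but does not restrict the couplings of such a particle to the
$b$ quark. The axial ones have been probed by dedicated searches in $B^0\to\rho^0X,K^{*0}X$ at
Belle~\cite{belleX} and in $B^0\to K^{*0}X$ at LHCb~\cite{lhcbKst}. The LHCb result was applied to
a light vector near threshold in Ref.~\cite{abg}.

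Much less is known about the vector couplings. The LHCb search in $B^+\to K^+X$ begins at
250\,MeV~\cite{lhcbK}, and searches for displaced vertices~\cite{llp} do not apply to a prompt decay.
The spectra of $B^+\to(K^+,\pi^+)\mu^+\mu^-$ in Refs.~\cite{lhcb14,cms,lhcb15} begin at
$m_{\mu\mu}^2=0.1\,{\rm GeV}^2$, or $m_{\mu\mu}=316$\,MeV. The usual method of bounding a resonance by
the content of a measured bin~\cite{recast} therefore cannot be applied to them. Nor does the total
$B^+\to\pi^+\mu^+\mu^-$ branching ratio of Ref.~\cite{lhcb15} help, since it is extrapolated from
the bins. The best limit on $B^+\to\pi^+X$ that we know of at this mass is $3.1\times10^{-8}$, the
90\%-C.L. upper end of the first LHCb measurement, $(2.3\pm0.6\pm0.1)\times10^{-8}$~\cite{lhcb12}.

In this paper we recover the missing interval below 316\,MeV by subtraction. Reference~\cite{lhcb15}
lists a yield for a range starting at zero, as well as the yields in its bins. Their difference counts
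the events below the first bin, and most of its statistical error cancels. This gives our main
result, Eq.~(\ref{Lpi}). We also include dipole operators, which have been considered for light
vectors in Refs.~\cite{ks,ekstz}, and let all the couplings vary at once with arbitrary phases.
As in Ref.~\cite{ot}, we neglect four-quark contributions and take $X$ to be narrow and
short-lived. We write the results for ${\cal B}(X\to\mu^+\mu^-)=1$; otherwise each limit on a
branching ratio or squared coupling is to be divided by this fraction.

\section{Interactions and amplitudes}

Through dimension five, an on-shell $X$ of momentum $k$ is emitted in $b\to q$ by the current
\begin{equation}\label{J}
J^\mu=\bar q\gamma^\mu(g_{Vq}-g_{Aq}\gamma_5)b
-\frac{1}{m_X}\,\bar q\,i\sigma^{\mu\nu}k_\nu(d_{Vq}+d_{Aq}\gamma_5)b .
\end{equation}
Bilinears containing a covariant derivative reduce to these by the Gordon identities, and terms
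proportional to $k^\mu$ do not contribute. The four constants are complex, and the factor $1/m_X$ is
only a normalization. Reference~\cite{ot} corresponds to $d_{Vq}=d_{Aq}=0$. We suppress the index $q$
in this section.

The matrix elements of $J^\mu$ are known from $b\to s\ell^+\ell^-$. For the current
$C_9\,\bar q\gamma^\mu P_Lb-(2m_bC_7/k^2)\,\bar q\,i\sigma^{\mu\nu}k_\nu P_Rb$, the amplitude for
a pseudoscalar meson $P$ and the three transversity amplitudes for a vector meson $V$ are
proportional to~\cite{amps,bsz}
\begin{align}
P:&\quad C_9f_++\frac{2m_bC_7f_T}{m_B+m_P}, &
\perp:&\quad \frac{C_9V}{m_B+m_V}+\frac{2m_bC_7T_1}{k^2},\nonumber\\
0:&\quad C_9A_{12}+\frac{m_bC_7T_{23}}{m_B+m_V}, &
\parallel:&\quad \frac{C_9A_1}{m_B-m_V}+\frac{2m_bC_7T_2}{k^2},
\end{align}
with the $B\to V$ form factors defined as in Ref.~\cite{bsz}. By parity, the first line receives
only the terms of the current without $\gamma_5$, and the second only those with it. We may thus set
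$k^2=m_X^2$, $C_9\to2g$ and $C_7\to d\,m_X/m_b$, using $(g_V,d_V)$ in the first line and $(g_A,d_A)$
in the second. The amplitudes then depend on
\begin{equation}
y_1=g_V+\epsilon_1d_V,\quad y_2=d_V+\epsilon_2g_V,\quad
y_3=g_A+\epsilon_3d_A,\quad y_4=d_A+\epsilon_4g_A,
\end{equation}
where
\begin{align}
\epsilon_1&=\frac{m_Xf_T}{(m_B+m_P)f_+}, & \epsilon_2&=\frac{m_XV}{(m_B+m_V)T_1},\nonumber\\
\epsilon_3&=\frac{m_XT_{23}}{2(m_B+m_V)A_{12}}, & \epsilon_4&=\frac{m_XA_1}{(m_B-m_V)T_2}.
\end{align}
The normalizations are fixed by the rates without dipoles~\cite{ot}, and so
\begin{equation}\label{rates}
{\cal B}(B\to PX)=R_1|y_1|^2,\qquad
{\cal B}(B\to VX)=R_2|y_2|^2+R_3|y_3|^2+R_4|y_4|^2,
\end{equation}
\begin{align}
R_1&={\cal N}_Pf_+^2, & R_2&=2{\cal N}_VT_1^2,\nonumber\\
R_3&={\cal N}_V\Bigl(\frac{4m_VA_{12}}{|\bm p_X|}\Bigr)^2, &
R_4&=2{\cal N}_V\Bigl(\frac{m_B^2-m_V^2}{2m_B|\bm p_X|}\,T_2\Bigr)^2 .
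\end{align}
Here ${\cal N}_M=\tau_B|\bm p_X|^3/(2\pi\kappa_M^2m_X^2)$, the momentum $\bm p_X$ is taken in the $B$
rest frame, and $\kappa_M^2$ equals 2 for $\rho^0$ and 1 for $\pi^+,K^+,K^{*0}$.

Suppose now that ${\cal B}(B\to PX)\le L_P$ and ${\cal B}(B\to VX)\le L_V$. Neither condition by
itself bounds $g_V$, since $d_V$ can cancel it in either $y_1$ or $y_2$. It cannot do so in both. With
$\Delta_V=1-\epsilon_1\epsilon_2$ and $\Delta_A=1-\epsilon_3\epsilon_4$, both close to one, we have
\begin{equation}\label{inv}
g_V=\frac{y_1-\epsilon_1y_2}{\Delta_V},\quad d_V=\frac{y_2-\epsilon_2y_1}{\Delta_V},\quad
g_A=\frac{y_3-\epsilon_3y_4}{\Delta_A},\quad d_A=\frac{y_4-\epsilon_4y_3}{\Delta_A}.
\end{equation}
The $\epsilon_i$ are positive. The triangle inequality for the first pair and the Cauchy-Schwarz
inequality for the second give
\begin{align}\label{sharp}
|g_V|&\le\frac{\sqrt{L_P/R_1}+\epsilon_1\sqrt{L_V/R_2}}{\Delta_V}, &
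|g_A|^2&\le\frac{L_V}{\Delta_A^2}\Bigl(\frac1{R_3}+\frac{\epsilon_3^2}{R_4}\Bigr),\nonumber\\
|d_V|&\le\frac{\sqrt{L_V/R_2}+\epsilon_2\sqrt{L_P/R_1}}{\Delta_V}, &
|d_A|^2&\le\frac{L_V}{\Delta_A^2}\Bigl(\frac1{R_4}+\frac{\epsilon_4^2}{R_3}\Bigr).
\end{align}
These bounds are optimal, because the $y_i$ can be chosen freely. The two on the left are reached
when $y_3=y_4=0$ and $y_1,y_2$ saturate their limits with opposite signs. The two on the right are
reached when $y_2=0$ and $(y_3,y_4)$ is proportional to $(1/R_3,-\epsilon_3/R_4)$ or
$(-\epsilon_4/R_3,1/R_4)$, respectively.

We will also need the inclusive rate. The tree-level $b\to s\ell^+\ell^-$ spectrum contains the
combination $(1+2x^2)|C_9|^2+4(1+2/x^2)|C_7|^2+12\,{\rm Re}\,C_7C_9^*$, with $x^2=k^2/m_b^2$.
For $m_q=0$ and $x=m_X/m_b$, the same substitution yields
\begin{equation}\label{incl}
\Gamma(b\to qX)=\frac{m_b^3(1-x^2)^2}{16\pi m_X^2}
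\sum_{j=V,A}\bigl(|g_j+xd_j|^2+2|d_j+xg_j|^2\bigr).
\end{equation}

\section{Numerical Analysis}

\subsection{Constraints from \boldmath$B^+\to\pi^+\mu^+\mu^-$}

Table~\ref{yields} reproduces yields that LHCb obtained from extended maximum-likelihood fits to the
$\pi^+\mu^+\mu^-$ mass~\cite{lhcb15}.\footnote{The branching ratios of Ref.~\cite{lhcb15} have been
superseded by a measurement with three times the luminosity~\cite{lhcb26}, which we do not use.
Our argument needs a yield for a range starting at threshold, and applies to any sample for which
one is given.} The only requirements on $m_{\mu\mu}^2$ in the published selection are the charmonium
vetoes, 8--11 and 12.5--15\,GeV$^2$. The full sample is therefore the union of the nine bins,
$i=1,\dots,9$, and of the interval $4m_\mu^2<m_{\mu\mu}^2<0.1\,{\rm GeV}^2$, which we label $i=0$.

\begin{table}[ht]
\caption{LHCb yields of $B^+\to\pi^+\mu^+\mu^-$~\cite{lhcb15}. The ranges are those of
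$m_{\mu\mu}^2$ in GeV$^2$.\label{yields}}
\begin{tabular}{|cc|cc|cc|}
\hline
Range & Yield & Range & Yield & Range & Yield\\ \hline
0.1--2 & $22.5^{+5.5}_{-4.8}$ & 6--8 & $9.5\pm3.9$ & 17--19 & $6.2\pm2.9$\\
2--4 & $7.5^{+4.9}_{-4.0}$ & 11--12.5 & $10.5\pm3.7$ & 19--22 & $7.8\pm3.4$\\
4--6 & $11.1^{+4.2}_{-3.5}$ & 15--17 & $9.7\pm3.3$ & 22--25 & $2.3^{+2.1}_{-1.5}$\\ \hline
0--25 & $93.6\pm11.5$ & 15--22 & $24.1^{+6.0}_{-5.2}$ & & \\ \hline
\end{tabular}
\end{table}

For $m_X\lesssim300$\,MeV, the chain $B^+\to\pi^+X\to\pi^+\mu^+\mu^-$ contributes to the $B^+$ peak in
interval 0 only. If $N$ is the full yield and $N_i$ are the binned ones, its expected number of
events $s$ is estimated by
\begin{equation}\label{D}
D=N-\sum_{i=1}^9N_i=93.6-87.1=6.5 .
\end{equation}
The continuum adds less than one event to $D$, and we conservatively ignore it.

The error on $D$ is much smaller than that on $N$. Let the candidates in interval $i$ form a Poisson
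process in the reconstructed $B$ mass, with intensity $\lambda_i=\sum_\alpha\nu_{i\alpha}f_\alpha$.
Here $f_S$ is the normalized signal peak, and the other $f_\alpha$ are background shapes. A free shape
parameter is included, to first order, by adding the corresponding derivative to the list. In the
usual asymptotic approximation, $N_i$ is a sum over candidates of the weight~\cite{splot}
\begin{equation}
w_i=\frac{1}{\lambda_i}\sum_\alpha(C_i)_{S\alpha}f_\alpha,\qquad
(C_i^{-1})_{\alpha\beta}=\int\frac{f_\alpha f_\beta}{\lambda_i}.
\end{equation}
It follows that $\int w_if_\alpha=\delta_{S\alpha}$ and that the variance of $N_i$ is
$\sigma_i^2=\int w_i^2\lambda_i=(C_i)_{SS}$. The same relations hold for the weight $w$ and variance
$\sigma^2$ of the full fit, with $\lambda=\sum_{i=0}^9\lambda_i$. Hence
\begin{equation}
{\rm Cov}(N,N_i)=\int w\,w_i\lambda_i=\sum_\alpha(C_i)_{S\alpha}\int wf_\alpha=\sigma_i^2 .
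\end{equation}
Since different bins are independent,
\begin{equation}\label{var}
{\rm Var}\,D=\sigma^2-\sum_{i=1}^9\sigma_i^2 .
\end{equation}
This is an instance of a standard property of efficient estimators~\cite{hausman}.

Equation~(\ref{var}) is an approximation for the actual fits, where some background yields are
constrained and the shapes can vary between bins. Table~\ref{yields} allows a test. The range
15--22\,GeV$^2$ was fitted both whole and in three parts, with nothing left out. The difference is
$24.1-23.7=0.4$. With symmetrized errors, Eq.~(\ref{var}) predicts a standard deviation of about 0.7,
whereas uncorrelated fits would give 7.9.

For the full range, Eq.~(\ref{var}) gives $132.3-124.1\simeq8$ with symmetrized errors, and
$132.3-113.3=19$ if the smaller error is used in every bin. We adopt the variance $v=20$. Relative to
the first estimate, this leaves room for a systematic error of 3.5 events. LHCb's fit-model
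uncertainty on $N$ is about one event. The value of $D$ is then $1.5\sigma$ from zero.

We must also let the variance grow with the signal being tested. By the method of Lagrange
multipliers, $w$ minimizes $\int w^2\lambda$ subject to $\int wf_\alpha=\delta_{S\alpha}$. If the
signal yield increases from $\nu$ to $\nu+\delta$, the old $w$ remains an admissible trial function.
Since $\nu f_S\le\lambda$, we obtain
\begin{equation}\label{grow}
\sigma^2(\nu+\delta)\le\sigma^2(\nu)+\delta\int w^2f_S\le\sigma^2(\nu)\,(1+\delta/\nu).
\end{equation}
We accordingly take ${\rm Var}\,D=v+\xi s$, with $\xi=11.5^2/93.6=1.41$. The 90\%-C.L. limit in the
CL$_s$ prescription~\cite{cls} is the solution of
\begin{equation}\label{cls}
\Phi\Bigl(\frac{D-s}{\sqrt{v+\xi s}}\Bigr)=0.1\;\Phi\Bigl(\frac{D}{\sqrt v}\Bigr),
\end{equation}
where $\Phi$ is the normal distribution function. The right side is 0.0927, so that
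$s=6.5+1.324\sqrt{20+1.41s}$, or $s=15.0$.

To convert this number we use the first bin. Its 22.5 events correspond to
$1.89\times10^{-9}\,{\rm GeV}^{-2}$ over a width of 1.9\,GeV$^2$~\cite{lhcb15}, or
$1.60\times10^{-10}$ per event. This ratio depends on the efficiency and normalization, and not on the
fluctuation of the yield. With $r$ denoting the efficiency for $B^+\to\pi^+X$ divided by that for the
first bin, we arrive at
\begin{equation}\label{Lpi}
{\cal B}(B^+\to\pi^+X)<\frac{2.4\times10^{-9}}{r}\qquad
(90\%\ {\rm C.L.},\quad 2m_\mu<m_X\lesssim300\,{\rm MeV}).
\end{equation}
If one discards Eq.~(\ref{var}) and assumes only that $N$ and $\sum_iN_i$ are not anticorrelated, then
$v\le132+124=256$. Equation~(\ref{cls}) then gives $s=32.7$, and the limit is still
$5.2\times10^{-9}/r$.

A determination of $r$ requires the detector simulation. Below we set $r=1$, which is the approximation
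made whenever a nonresonant measurement is applied to $X$, as it was for $g_{Vq}$ in
Eq.~(\ref{old}). Near threshold the muons share their momentum evenly, which helps both pass
momentum cuts. At Belle the efficiency for $B^0\to K^{*0}X$ rises from 15.1\% at 300\,MeV to 23.5\% at
214.3\,MeV~\cite{belleX}. On the other hand, nearly parallel tracks can fail LHCb's requirement
against overlaps.

The search of Ref.~\cite{lhcbKst}, made with the same data set, indicates how large that loss can be.
Its normalization sample has 506 events for a branching ratio of $1.6\times10^{-7}$, and its limit near
threshold is about $3\times10^{-9}$~\cite{abg}. A 95\%-C.L. limit amounts to at least two events or so,
which implies a relative efficiency of at least about 0.2. The selections differ, so this is evidence
about $r$ rather than a bound. Equation~(\ref{Lpi}) improves on the earlier $3.1\times10^{-8}$ for any
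$r>0.08$.

A nonzero lifetime $\tau_X$ also enters through $r$. The flight distance of $X$ grows with its boost,
while the muon opening angle shrinks in proportion. The muons therefore miss the $B$ vertex by only
about $\beta c\tau_X$, where $\beta=(1-4m_\mu^2/m_X^2)^{1/2}=0.17$ at 214.3\,MeV. For
$\tau_X<0.1$\,ps this is under $5\,\mu$m, well below the resolution. With the width formula of
Ref.~\cite{ot}, a vector coupling to muons above $7\times10^{-5}$ ensures such a lifetime.

\subsection{Constraints from \boldmath$B^+\to K^+\mu^+\mu^-$}

Reference~\cite{lhcb15} does not give a complete set of binned kaon yields,\footnote{It gives the total
and two intervals. A rough attempt to fill in the rest from other measurements leaves a residual between
about zero and $5\times10^{-8}$, depending on how the efficiency is normalized. We therefore make no use
of these yields.} so here we subtract the results of different experiments. CDF measured a bin that
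starts at threshold~\cite{cdf},
\begin{equation}
{\cal B}(B^+\to K^+\mu^+\mu^-)_{m_{\mu\mu}^2<2\,{\rm GeV}^2}=(3.6\pm1.1\pm0.3)\times10^{-8}.
\end{equation}
In units of $10^{-9}\,{\rm GeV}^{-2}$, the LHCb spectrum is $33.2\pm1.8\pm1.7$ for 0.1--0.98\,GeV$^2$ and
$23.3\pm1.5\pm1.2$ for 1.1--2\,GeV$^2$~\cite{lhcb14}, in agreement with CMS~\cite{cms}. These two bins lie
inside the CDF bin and do not contain $X$. With fully correlated systematic errors, they add up to
$(5.02\pm0.33)\times10^{-8}$. Leaving the rest of the continuum unsubtracted is conservative, and no
standard-model prediction is needed.

In units of $10^{-8}$ we then have $D=-1.42$. Applying Eq.~(\ref{grow}) to the CDF statistical error gives
\begin{equation}
v=1.1^2\times\frac{5.02}{3.6}+0.3^2+0.33^2=1.89,\qquad \xi=\frac{1.1^2}{3.6}=0.34 .
\end{equation}
Equation~(\ref{cls}) becomes $s=-1.42+2.17\sqrt{1.89+0.34s}$, and thus
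\begin{equation}\label{LK}
{\cal B}(B^+\to K^+X)<2.1\times10^{-8}/r'\qquad(90\%\ {\rm C.L.}),
\end{equation}
where $r'$ is the corresponding CDF efficiency ratio, which we also set to one.

The limit of $3.2\times10^{-8}$ in Ref.~\cite{ot} was chosen as 40\% of the Belle result
$(8.1^{+1.8}_{-1.6}\pm0.5)\times10^{-8}$ for the same bin~\cite{belleK}, and it has no confidence level.
That result averages over electrons and muons, so $X$ enters it with a weight of about one half. Our
subtraction turns it into $(6.2\pm3.6)\times10^{-8}$, or a limit of only $1.1\times10^{-7}$. This
estimate is about $2\sigma$ above the CDF one. Averaging the two would change the number in
Eq.~(\ref{LK}) to $2.3\times10^{-8}$.

\subsection{Constraints from \boldmath$B\to V\mu^+\mu^-$ and bounds on the couplings}

We now fix $m_X=214.3$\,MeV. For the vector mesons we use existing results,
\begin{equation}\label{LV}
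{\cal B}(B^0\to\rho^0X)<1.73\times10^{-8},\qquad {\cal B}(B^0\to K^{*0}X)<3\times10^{-9}.
\end{equation}
The first is the final 90\%-C.L. limit of Belle, valid for either polarization~\cite{belleX}. It is
weaker than the preliminary value, $0.81\times10^{-8}$, that was available to Ref.~\cite{ot}. The second
is the 95\%-C.L. LHCb limit near threshold as extracted in Ref.~\cite{abg}. It is approximate, since the
LHCb limit fluctuates with mass and depends on polarization at the 10--20\% level~\cite{lhcbKst}.
Belle's limit for that mode, $2.27\times10^{-8}$, can be substituted in Eq.~(\ref{sharp}) if preferred.

The form factors can be evaluated at $k^2=0$. We take $f_+=f_T=0.235$ for $B\to\pi$~\cite{lmv} and
$f_+=f_T=0.332$ for $B\to K$~\cite{hpqcd}. From Ref.~\cite{bsz},
\begin{equation}
(V,\,A_1,\,A_{12},\,T_1=T_2,\,T_{23})=
\begin{cases}(0.327,\,0.262,\,0.297,\,0.272,\,0.747) & \text{for }\rho,\\
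(0.341,\,0.269,\,0.256,\,0.282,\,0.668) & \text{for }K^*.\end{cases}
\end{equation}
The lifetimes are $\tau_{B^+}=1.638$\,ps and $\tau_{B^0}=1.517$\,ps~\cite{pdg}. The momenta are
$|\bm p_X|=2.634$, 2.612, 2.578 and 2.559\,GeV for $\pi^+$, $K^+$, $\rho^0$ and $K^{*0}$, respectively.
These inputs lead to Table~\ref{coef}.

\begin{table}[ht]
\caption{Coefficients in Eq.~(\ref{rates}). The $R_i$ are in units of $10^{13}$.\label{coef}}
\begin{tabular}{|c|cccc|cccc|}
\hline
 & $R_1$ & $R_2$ & $R_3$ & $R_4$ & $\epsilon_1$ & $\epsilon_2$ & $\epsilon_3$ & $\epsilon_4$\\ \hline
$q=d$ $(\pi^+,\rho^0)$ & 0.870 & 1.013 & 0.874 & 1.016 & 0.0395 & 0.0426 & 0.0445 & 0.0458\\
$q=s$ $(K^+,K^{*0})$ & 1.694 & 2.129 & 1.719 & 2.137 & 0.0371 & 0.0420 & 0.0453 & 0.0466\\ \hline
\end{tabular}
\end{table}

Inserting Eqs.~(\ref{Lpi}), (\ref{LK}) and (\ref{LV}) into Eq.~(\ref{sharp}), we obtain
Table~\ref{bounds}. Each entry holds whatever the sizes and phases of the other couplings. The entries
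are consequences of the separate limits, not a joint confidence region. They use central form factors,
whose errors affect them by 7--25\%.

\begin{table}[ht]
\caption{Upper limits in units of $10^{-22}$, for $r=r'=1$.\label{bounds}}
\begin{tabular}{|l|cccc|cccc|}
\hline
 & $|g_{Vd}|^2$ & $|g_{Ad}|^2$ & $|d_{Vd}|^2$ & $|d_{Ad}|^2$
 & $|g_{Vs}|^2$ & $|g_{As}|^2$ & $|d_{Vs}|^2$ & $|d_{As}|^2$\\ \hline
Ref.~\cite{ot}, no dipoles & 65 & 13 & -- & -- & 17 & 13 & -- & --\\
This work, no dipoles & 2.8 & 20 & -- & -- & 12 & 1.7 & -- & --\\
This work, all couplings & 3.3 & 20 & 18 & 17 & 13 & 1.8 & 1.8 & 1.4\\ \hline
\end{tabular}
\end{table}

The bound on $|g_{Vd}|^2$ is lowered by a factor of 23, or 20 if dipoles are allowed. This is less than
the gain in the branching ratio because the modern form factor is smaller. The changes in $g_{Ad}$ and
$g_{As}$ come from the dedicated searches and the updated form factors, not from our method.

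\subsection{Predictions for \boldmath$B\to MX$ decays}

For a direct comparison with Ref.~\cite{ot}, we first omit the dipoles and use its form factors for the
predicted modes. The $b\to d$ rates with a pseudoscalar meson are proportional to $|g_{Vd}|^2$, so their
limits are multiplied by $2.8/65=0.043$.

The same factor applies to an axial-vector meson $M$, apart from a transverse term
$2{\cal N}_M[m_XA^{BM}/(m_B-m_M)]^2|g_{Ad}|^2$. With $A^{BM}=0.25$ for $a_1$ and 0.10 for
$b_1$~\cite{ot}, the coefficients of $|g_{Ad}|^2$ are $4.7\times10^{10}$ and $7.5\times10^9$. Adding this
term at its maximum, we find the limits in Table~\ref{pred}. The remaining predictions of Ref.~\cite{ot}
change by factors of about 0.7, 0.14 or 1.5, according to whether $g_{Vs}$, $g_{As}$ or $g_{Ad}$
dominates.

\begin{table}[ht]
\caption{Upper limits on branching ratios in units of $10^{-9}$, without dipoles and for
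$r=1$.\label{pred}}
\begin{tabular}{|l|cc|}
\hline
Mode & Ref.~\cite{ot} & This work\\ \hline
$B^0\to\pi^0X$ & 32 & 1.4\\
$B^0\to\eta X$ & 24 & 1.0\\
$B^0\to\eta'X$ & 16 & 0.7\\
$B_s\to K^0X$ & 82 & 3.5\\
$B_c\to D^+X$ & 17 & 0.7\\
$B^+\to a_1^+(1260)X$ & 16 & 0.8\\
$B^+\to b_1^+(1235)X$ & 120 & 5.2\\ \hline
\end{tabular}
\end{table}

With all the couplings present, we can still bound the sum over final states. For $m_b=4.8$\,GeV we have
$x=0.0446$, which is close to every $\epsilon_i$. From Eq.~(\ref{inv}),
\begin{align}
g_V+xd_V&=\bigl[(1-x\epsilon_2)y_1+(x-\epsilon_1)y_2\bigr]/\Delta_V,\nonumber\\
d_V+xg_V&=\bigl[(1-x\epsilon_1)y_2+(x-\epsilon_2)y_1\bigr]/\Delta_V,
\end{align}
and similarly for the axial pair. With the values in Table~\ref{coef}, the matrix taking
$(y_1,\sqrt2\,y_2)$ to $\bigl(g_V+xd_V,\sqrt2\,(d_V+xg_V)\bigr)$ differs from the identity by less than
0.006 in norm. So does its axial counterpart. To within 1.2\%, Eq.~(\ref{incl}) therefore reads
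\begin{equation}
{\cal B}(b\to qX)=1.19\times10^{14}\bigl(|y_1|^2+2|y_2|^2+|y_3|^2+2|y_4|^2\bigr),
\end{equation}
where we have used the $B^+$ lifetime. Comparison with Eq.~(\ref{rates}) gives, for arbitrary couplings,
\begin{align}
{\cal B}(b\to sX)&\lesssim7.0\,{\cal B}(B^+\to K^+X)+11.2\,{\cal B}(B^0\to K^{*0}X)
\lesssim1.8\times10^{-7},\nonumber\\
{\cal B}(b\to dX)&\lesssim13.7\,{\cal B}(B^+\to\pi^+X)+23.5\,{\cal B}(B^0\to\rho^0X)
\lesssim4.4\times10^{-7}.
\end{align}
These are leading-order results, subject to QCD corrections and to the form-factor errors. The first may
be compared with the inclusive limit of $6.8\times10^{-7}$ in Ref.~\cite{ot}. Relations of this type
without dipoles are familiar from $b\to s\nu\bar\nu$~\cite{bgns}.

\section{Conclusions}

We have shown that published data constrain a short-lived dimuon resonance below the first bin of the
modern $B\to(\pi,K)\mu^+\mu^-$ spectra. The difference between the total and binned LHCb yields gives
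${\cal B}(B^+\to\pi^+X)<2.4\times10^{-9}/r$ at 90\% C.L. With the efficiency approximation of the earlier
work, this is more than ten times stronger than the best other limit we know of. It tightens the weakest
of the four bounds of Oh and Tandean by a factor of about twenty, and closes the window near $10^{-7}$
that they found for $B_s\to K^0X$ and $B^+\to b_1^+X$. We have also shown that arbitrary dipole
interactions relax the bounds on the squared vector and axial couplings by at most about 20\%.

The gain for $g_{Vs}$ is small, and we have not improved on the dedicated searches for the axial
couplings. The main uncertainty in our result is the efficiency ratio $r$, which LHCb could determine.
A direct fit below $m_{\mu\mu}^2=0.1\,{\rm GeV}^2$ in its existing pion and kaon samples would remove
this uncertainty and should lower both limits further.

\end{document}
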